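\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Jac}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\KQ}{\widehat{KQ}}
\newcommand{\Tb}{\overline{T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Mutation and idempotent subalgebras]{Mutation of cluster-tilting objects and potentials via idempotent subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
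We give a short proof of the theorem of Buan, Iyama, Reiten and Smith that mutation of cluster-tilting objects in 2-Calabi-Yau categories, and of tilting modules over 3-Calabi-Yau algebras, agrees with mutation of quivers with potentials. One weak 2-almost split sequence, at the mutated vertex, reduces the theorem to two matrix identities in an idempotent subalgebra which mutation leaves unchanged.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The quiver mutation underlying cluster algebras \cite{fz} has two well-known refinements. One replaces an indecomposable summand $T_k$ of a cluster-tilting object $T$ in a 2-Calabi-Yau (2-CY) category \cite{bmrrt,iy}, or of a tilting module $T$ over a 3-CY algebra \cite{ir}, to give a new object $\mu_k(T)$. The other takes a quiver with potential $(Q,W)$ to a new one $\mu_k(Q,W)$, and so changes the Jacobian algebra $\Jac(Q,W)$ \cite{dwz}. Buan, Iyama, Reiten and Smith \cite[Theorems 5.1--5.3]{birsm} proved that
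\[\End(T)\simeq\Jac(Q,W)\quad\Longrightarrow\quad\End(\mu_k(T))\simeq\Jac(\mu_k(Q,W))\]
in three situations: for 3-CY algebras, for 2-CY triangulated categories under a vanishing or glueing condition, and for isomorphisms which lift to a Frobenius category. We reprove all three (Theorems \ref{main1}, \ref{main2} and \ref{main3}), without using any result of \cite{birsm}.

The original proof constructs a weak 2-almost split sequence at every vertex of the mutated quiver. Most of the work is a diagram chase at the neighbours of $k$, which needs further exactness properties in each of the three situations. We avoid this step as follows.

(A) If there are weak 2-almost split sequences at some of the vertices, then all relations other than cyclic derivatives can be taken to start and end at the remaining vertices (Proposition \ref{relations}).

(B) We apply (A) to $\mu_k(T)$ and the single vertex $k$. It leaves only the relations of $\End(T/T_k)$ to be examined. These are known, because $T/T_k$ is also a summand of $T$, and they follow from the mutated potential by a one-line calculation (Theorem \ref{key}).

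(C) The sequence at $k$ is the only categorical input, and we obtain it directly in section \ref{sec3}. In particular, the Ext-module in the vanishing condition turns out to be the kernel of a map induced by an exchange triangle, so that the glueing condition follows quickly (Proposition \ref{glue}).

Weak 2-almost split sequences, the case of (A) in which all vertices are used, and the homomorphism which gives the isomorphism come from \cite{birsm}. The calculation in (B) is the one behind the mutation invariance of $(1-e_k)\Jac(Q,W)(1-e_k)$, due to Derksen, Weyman and Zelevinsky \cite[Proposition 6.1]{dwz}. Our contribution is to reduce the whole theorem to this calculation, together with the shorter arguments in (C). The extensions to frozen Jacobian algebras by Pressland \cite{p} and to species by S\"oderberg \cite{s} follow the original method. Keller and Yang \cite{ky} lift mutation to derived equivalences of Ginzburg dg algebras (see also \cite{v,w}). This treats the categories constructed from a potential, such as those of \cite{a}, whereas here the category is given in advance. We do not address the conjecture in \cite{birsm} that the vanishing condition can be dropped.

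Section \ref{sec1} recalls the definitions and the results we quote. Sections \ref{sec2} and \ref{sec3} deal with (A) and (C). The main theorems are stated and proved in section \ref{sec4}.

\medskip
\noindent{\bf Conventions }
We work over an algebraically closed field $K$, put $D=\Hom_K(-,K)$, and use left modules. Paths and morphisms are composed from left to right, and an arrow $a$ goes from $s(a)$ to $t(a)$. We write $(X,Y)$ for a space of morphisms and $J(X,Y)$ for its radical. Categories are $K$-linear and Krull-Schmidt. For each basic object, the endomorphism algebra $A$ with radical $J$ is assumed to satisfy $A/J\simeq K^n$, $\dim_KJ/J^2<\infty$ and $A\simeq\varprojlim A/J^\ell$. These are the conditions (C1) and (C2) of \cite{birsm}. They hold for Hom-finite Krull-Schmidt categories and for the module categories in section \ref{sec13}.

\section{Preliminaries on mutation}\label{sec1}

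In this section we fix notation for the three kinds of mutation.

\subsection{Mutation of quivers with potentials}
Let $\KQ$ be the complete path algebra of a finite quiver $Q$, with trivial paths $e_i$, arrow ideal $\m$ and the $\m$-adic topology. It is a product of finite dimensional spaces, hence linearly compact. Therefore continuous linear images and finite sums of closed subspaces are closed.

A \emph{potential} $W$ is a possibly infinite linear combination of cycles of length at least two, considered up to rotation of the cycles. If $Q$ has no loops, then $(Q,W)$ is a \emph{quiver with potential} (QP). For a path $p$ of length one or two, $\partial_p$ is the continuous linear map which sends a cycle to the sum of the paths $q$, taken over all its rotations of the form $pq$. The \emph{Jacobian algebra} $\Jac(Q,W)$ is the quotient of $\KQ$ by the closed ideal generated by the $\partial_cW$ for $c\in Q_1$.

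For a vertex $i$, let $a$ run through the arrows ending at $i$ and $b$ through those starting at $i$. We form the column $\alpha_i=(a)_a$, the row $\beta_i=(b)_b$ and the matrix $\gamma_i=(\partial_{ab}W)_{b,a}$. Then
\begin{equation}\label{deriv}
\gamma_i\alpha_i=(\partial_bW)_b\quad\text{and}\quad\beta_i\gamma_i=(\partial_aW)_a.
\end{equation}

A \emph{right-equivalence} is an isomorphism of complete path algebras which fixes the vertices and takes one potential to the other. By \cite[Theorem 4.6]{dwz}, any QP is right-equivalent to one with potential $\sum_jx_jy_j+W_{\rm red}$, where the $x_j,y_j$ are distinct arrows and $W_{\rm red}$ involves neither these arrows nor terms of length two. Deleting the $x_j,y_j$ gives the \emph{reduced part}. It is unique up to right-equivalence, and has the same Jacobian algebra \cite[Propositions 3.7 and 4.5]{dwz}.

Suppose that $k$ lies on no 2-cycle. We define $(Q',W')=\widetilde\mu_k(Q,W)$ as follows. Each arrow $a$ ending at $k$ and each arrow $b$ starting at $k$ is replaced by an opposite arrow $a^*$ or $b^*$, and for each such pair an arrow $[ab]\colon s(a)\to t(b)$ is added. The new potential is
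\[W'=[W]+\sum_{a,b}a^*[ab]b^*,\]
where $[W]$ is obtained by rotating the cycles of $W$ so that none starts at $k$, and then replacing each $ab$ by $[ab]$. The \emph{mutation} $\mu_k(Q,W)$ is the reduced part of $(Q',W')$.

We also use triples $(Q,W,F)$, where $F\subset Q_0$ is a set of \emph{frozen} vertices, at which loops are allowed. We put $e_F=\sum_{i\in F}e_i$, and call an arrow frozen if both its ends are. The \emph{restriction} of $(Q,W,F)$ is the QP obtained by deleting the frozen vertices and the arrows and cycles which meet them. A vertex $k\notin F$ is \emph{mutable} if it lies on no 2-cycle of the restriction and no 2-cycle through $k$ is a term of $W$. The definition of $\widetilde\mu_k$ makes sense for mutable $k$, and it commutes with restriction.

\subsection{Mutation of cluster-tilting objects}
A Hom-finite triangulated category is \emph{2-CY} if $D(X,Y)\simeq\Ext^2(Y,X)$ functorially, and a Frobenius category is \emph{2-CY} if its stable category is. In both cases $D\Ext^1(X,Y)\simeq\Ext^1(Y,X)$. An object $T$ is \emph{cluster-tilting} if $\add T=\{X\mid\Ext^1(T,X)=0\}$.

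Let $T=\Tb\oplus T_k$ be basic and cluster-tilting, with $T_k$ indecomposable (and non-projective in the Frobenius case). We use the following result from \cite[Theorem 5.3]{iy}; see \cite{birsc} for Frobenius categories. There is a unique indecomposable $T_k^*\not\simeq T_k$ such that $\mu_k(T)=\Tb\oplus T_k^*$ is basic and cluster-tilting. Moreover, any minimal right $\add\Tb$-approximation $\alpha$ and any minimal left $\add\Tb$-approximation $\beta$ of $T_k$ fit into triangles, respectively short exact sequences,
\begin{equation}\label{exchange}
T_k^*\xrightarrow{g}U^-\xrightarrow{\alpha}T_k\quad\text{and}\quad T_k\xrightarrow{\beta}U^+\xrightarrow{h}T_k^*.
\end{equation}
In both cases we call them \emph{exchange sequences}.

\subsection{Mutation of tilting modules over 3-CY algebras}\label{sec13}
Let $\Lambda$ be a module-finite algebra over a power series ring $R$ in three variables over $K$. It is \emph{3-CY} if $[3]$ is a Serre functor on the bounded derived category of finite length $\Lambda$-modules. Then $\Ext^i_\Lambda(L,\Lambda)=0$ for $L$ of finite length and $i\le2$ \cite[sections 2 and 3]{ir}. Consequently
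\begin{equation}\label{depth}
\Hom_\Lambda(L,Y)=0=\Ext^1_\Lambda(L,Y)
\end{equation}
for any finitely generated module $Y$ of projective dimension at most one.

Let $T=\Tb\oplus T_k$ be a basic tilting module of projective dimension at most one, where $T_k$ is indecomposable and all its radical endomorphisms factor through $\add\Tb$. Let $T_k^*$ be the kernel of a minimal right $\add\Tb$-approximation of $T_k$. By \cite[Theorems 5.4 and 7.1]{ir}, $T_k^*$ is indecomposable and $\mu_k(T)=\Tb\oplus T_k^*$ is again a basic tilting module of projective dimension at most one.

\section{Presentations and weak 2-almost split sequences}\label{sec2}

In this section we show that weak 2-almost split sequences at some vertices push all unknown relations to the other vertices.

Fix $(Q,W,F)$ and an object $T=\bigoplus_{i\in Q_0}T_i$, where the $T_i$ are indecomposable and pairwise non-isomorphic. We consider homomorphisms $\phi\colon\KQ\to\End(T)$ which send $e_i$ to the projection onto $T_i$ and each arrow $c$ to a radical morphism $T_{s(c)}\to T_{t(c)}$. These morphisms can be prescribed freely. The kernel of $\phi$ is closed and contained in $\m$, and $\phi$ is surjective if the arrows span $J(T,T)/J(T,T)^2$. Omitting $\phi$ from the notation, we have for each vertex $i$ a sequence
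\[C_i\colon\quad T_i\xrightarrow{\beta_i}U_i^+\xrightarrow{\gamma_i}U_i^-\xrightarrow{\alpha_i}T_i,
\qquad U_i^+=\bigoplus_{s(b)=i}T_{t(b)},\quad U_i^-=\bigoplus_{t(a)=i}T_{s(a)}.\]
Following \cite{birsm}, a sequence $X\to U^+\to U^-\to X$ in $\add T$ is \emph{weak 2-almost split} if it induces exact sequences
\begin{equation}\label{weak}
(T,U^+)\to(T,U^-)\to J(T,X)\to0,\qquad(U^-,T)\to(U^+,T)\to J(X,T)\to0.
\end{equation}

\begin{definition}
We call $\phi$ a \emph{presentation of $T$ of type $(Q,W,F)$} if it is surjective and its kernel $I$ is generated, as a closed ideal, by $e_FIe_F$ and the $\partial_cW$ for the unfrozen arrows $c$.
\end{definition}

For $F=\emptyset$ this means that $\phi$ induces an isomorphism $\Jac(Q,W)\simeq\End(T)$. In that case the next result is contained in \cite[Theorem 4.5]{birsm}.

\begin{proposition}\label{relations}
A surjective $\phi$ is a presentation of type $(Q,W,F)$ if and only if $C_i$ is weak 2-almost split for all $i\notin F$.
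\end{proposition}

\begin{proof}
Each element of $\m e_i$ is uniquely of the form $\sum_{t(a)=i}x_aa$ with $x_a\in\KQ e_{s(a)}$. Sending it to $(\phi x_a)_a$ defines a surjection $\m e_i\to(T,U_i^-)$. Its composition with $(T,\alpha_i)$ is $\phi$, which has image $J(T,T_i)$. The kernel of $(T,\alpha_i)$ has preimage $Ie_i$, and by \eqref{deriv} the image of $(T,\gamma_i)$ has preimage
\[H_i=\sum_{s(b)=i}\KQ\,\partial_bW+\sum_{t(a)=i}Ia.\]
So the first sequence in \eqref{weak} is exact for $C_i$ if and only if $Ie_i=H_i$. The second one is described dually by $e_iI$.

Suppose that $\phi$ is a presentation and $i\notin F$. Then $H_i$ is a closed subspace of $Ie_i$. The latter is the closure of the span of the elements $xry$ ending at $i$, where $x,y$ are paths and $r$ is one of the generators. If $y$ is nontrivial, then $xry\in\sum_aIa$. Otherwise $r$ ends at $i$, so $r=\partial_bW$ with $s(b)=i$. Hence $Ie_i=H_i$, and the dual equality follows in the same way.

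Conversely, suppose that these equalities hold for all $i\notin F$. Let $L$ be the closed ideal generated by $e_FIe_F$ and the $\partial_cW$ with $c$ unfrozen. Then
\[L\subset I=e_FIe_F+I(1-e_F)+(1-e_F)I\subset L+I\m+\m I.\]
By induction $I\subset L+\m^\ell$ for all $\ell$, and so $I=L$.
\end{proof}

The following lemma is needed only for liftable isomorphisms. It is the reduction step of \cite[Theorem 4.6]{dwz}; compare \cite[Theorem 3.6]{p}.

\begin{lemma}\label{reduce}
Let $\phi$ be a presentation of type $(Q,W,F)$.
\begin{itemize}
\item[(a)] If an automorphism $\theta$ of $\KQ$ fixes the vertices and the frozen arrows, then $x\mapsto\phi(\theta^{-1}x)$ is a presentation of type $(Q,\theta W,F)$.
\item[(b)] Suppose that $W$ has a 2-cycle term through vertices $i\ne j$, not both frozen. Then there is such a $\theta$, moving only arrows between $i$ and $j$, with $\theta W=xy+W_1$, where $x\colon i\to j$ and $y\colon j\to i$ are arrows not occurring in $W_1$. Moreover $T$ has a presentation of type $(Q\setminus\{x,y\},W_1,F)$.
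\end{itemize}
\end{lemma}

\begin{proof}
(a) By the chain rule \cite[Lemma 3.9]{dwz}, $\partial_c(\theta W)$ lies in the closed ideal generated by the $\theta(\partial_dW)$ for which $c$ occurs in $\theta d$. If $c$ is unfrozen, so are these arrows $d$. The same applies to $\theta^{-1}$, and the assertion follows.

(b) After a linear change of arrows we have $W=xy+xu+vy+W_0$, where $W_0$ does not involve $x,y$, and $u,v\in\m^\ell$ with $\ell\ge2$. The substitution $x\mapsto x-v$, $y\mapsto y-u$ gives an expression of the same form with $2\ell-1$ in place of $\ell$. The successive substitutions converge to the required $\theta$. In the presentation given by (a), the derivatives $x$ and $y$ of $xy+W_1$ lie in the kernel, and we factor them out.
\end{proof}

\section{Glueing of exchange sequences}\label{sec3}

In this section we construct the one weak 2-almost split sequence in $\add\mu_k(T)$ that we need.

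Let $T$ be a cluster-tilting object or a tilting module as in section \ref{sec1}, with a presentation of type $(Q,W,F)$. Let $k$ be mutable, and put $T'=\mu_k(T)$. By Proposition \ref{relations}, the sequence $C_k$ is weak 2-almost split. We write it as
\[T_k\xrightarrow{\beta}U^+\xrightarrow{\gamma}U^-\xrightarrow{\alpha}T_k.\]
We have $U^\pm\in\add\Tb$ since there is no loop at $k$, and $\gamma$ is radical since no 2-cycle through $k$ is a term of $W$. Hence $\alpha$ and $\beta$ are minimal right and left $\add\Tb$-approximations.

\begin{definition}
We call $C_k$ \emph{exchangeable} if $\gamma=hg$ for some $h\colon U^+\to T_k^*$ and $g\colon T_k^*\to U^-$ such that
\[C^*\colon\quad T_k^*\xrightarrow{g}U^-\xrightarrow{\alpha\beta}U^+\xrightarrow{h}T_k^*\]
is weak 2-almost split in $\add T'$.
\end{definition}

In the 2-CY case, the \emph{glueing condition} at $k$ says that $C_k$ is isomorphic to the glueing of two exchange sequences. Equivalently, the sequences \eqref{exchange} can be chosen with $\gamma=hg$. In the triangulated case, put $A=\End(T)$ and let $S_k$ be the simple $A$-module at $k$. The \emph{vanishing condition} at $k$ is
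\[\Hom_A(\Ext^1_A(DA,S_k),S_k)=0.\]

We begin with a standard observation, cf.\ \cite[Theorem 3.10]{iy}.

\begin{proposition}\label{2cy}
In a 2-CY triangulated or Frobenius category, $C^*$ is weak 2-almost split for any choice of \eqref{exchange}. So $C_k$ is exchangeable if the glueing condition holds.
\end{proposition}

\begin{proof}
The space $\Ext^1(T_k,T_k^*)$ is the cokernel of $(T_k,\alpha)$, which is $K$. Hence $\Ext^1(T',T_k)=\Ext^1(T_k^*,T_k)$ is also one-dimensional. Since $\Ext^1(T',T_k^*)=0$, the map $(T',\alpha)$ is surjective, and we get an exact sequence
\[(T',U^-)\xrightarrow{\alpha\beta}(T',U^+)\xrightarrow{h}(T',T_k^*)\to\Ext^1(T',T_k).\]
The image of $(T',h)$ has codimension at most one and lies in $J(T',T_k^*)$, so it equals $J(T',T_k^*)$. The other half of \eqref{weak} is dual.
\end{proof}

The next two results correspond to \cite[Theorem 4.9 and Proposition 1.4]{birsm}.

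\begin{proposition}\label{glue}
The glueing condition holds in a 2-CY Frobenius category. It holds in a 2-CY triangulated category if the vanishing condition does.
\end{proposition}

\begin{proof}
Choose any exchange sequences \eqref{exchange}, and let $N$ be the kernel of $(T,g)\colon(T,T_k^*)\to(T,U^-)$. In the Frobenius case $N=0$. In the triangulated case, since $\Ext^1(T,T)=0$, we have an exact sequence
\[(U^-,T)\xrightarrow{hg}(U^+,T)\xrightarrow{\beta}(T_k,T)\to DS_k\to0,\]
which begins a projective resolution of the $A^\op$-module $DS_k$. Therefore the $A$-module $\Ext^1_A(DA,S_k)\simeq\Ext^1_{A^\op}(DS_k,A)$ is the homology of
\[(T,T_k)\xrightarrow{\beta}(T,U^+)\xrightarrow{hg}(T,U^-).\]
As $h$ identifies the cokernel of the first map with $(T,T_k^*)$, this homology is $N$. So in both cases $e_kN=e_kJ(T,T)N$. Since radical morphisms $T_k\to T$ factor through $\beta$, this says that any $y\colon T_k\to T_k^*$ with $yg=0$ has the form $\beta z$ with $zg=0$.

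Since $\gamma\alpha=0$, we can write $\gamma=xg$. Then $\beta xg=0$, so $\beta x=\beta z$ with $zg=0$. Hence $x-z=hu$ for some $u\in\End(T_k^*)$, and $\gamma=hug$. If $u$ is invertible, we replace $h$ by $hu$. Otherwise $u=gv$ for some $v$ by Proposition \ref{2cy}. We also have $hg=p\gamma$ for some $p$, because $hg\alpha=0$. Then $\gamma=p\gamma(vg)$ with $vg$ radical. Iterating gives $\gamma=0$, and so $hg=p\gamma=\gamma$.
\end{proof}

\begin{proposition}\label{3cy}
For a tilting module over a 3-CY algebra, $C_k$ is exchangeable.
\end{proposition}

\begin{proof}
Let $g\colon T_k^*\to U^-$ be the kernel of $\alpha$, and write $\gamma=hg$.

(i) We show that $(\beta,h)$ and $(g,\alpha)$ are kernel-cokernel pairs in $\D=\add(T\oplus T_k^*)$. Let $r$ lie in the maximal ideal of $R$. It acts on $T_k$ as a radical morphism, so $r=v\alpha$ on $T_k$ for some $v$. Then $(r-\alpha v)\alpha=0$, so $r-\alpha v$ factors through $\gamma$. By this and the dual argument, $r$ annihilates the homology of
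\[0\to T_k\to U^+\to U^-\to T_k\to0,\]
which therefore has finite length. Now \eqref{depth} holds for all $Y\in\D$. It shows that $\beta$ is injective and that $\Ker\gamma$ is the direct sum of $T_k$ and a module of finite length. The latter embeds in $U^+$, so it is zero. Thus $\beta$ is a kernel of $h$. The cokernels of $h$ and $\alpha$ have finite length, so by \eqref{depth} morphisms from their images to $Y\in\D$ extend uniquely to $T_k^*$ and $T_k$ respectively. This proves (i).

The situation is now self-dual, so it suffices to check the first half of \eqref{weak} for $C^*$.

(ii) For $x\colon T\to T_k^*$ we have $xg\alpha=0$. Hence $xg=y\gamma$ for some $y$, and $x=yh$. Dually, every morphism $T_k^*\to T$ factors through $g$. In particular every morphism $T'\to T_k$ factors through $\add\Tb$, and hence through $\alpha$. Since $\beta$ is a kernel of $h$, we obtain exactness at $(T',U^+)$.

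(iii) It remains to show that any radical $p\in\End(T_k^*)$ factors through $h$. By (ii) we have $hp=qh$ for some $q$. Then $\beta qh=0$, so $\beta q=(\lambda+\beta v)\beta$ with $\lambda\in K$ and $v\colon U^+\to T_k$. Hence $q-\lambda-v\beta=hw$ for some $w$. Composing with $h$ gives $h(p-\lambda)=hwh$, so $p=\lambda+wh$. As $p$ and $h$ are radical, $\lambda=0$.
\end{proof}

\section{Comparison of the two mutations}\label{sec4}

\subsection{Main results}
In the following three theorems, $(Q,W)$ is a QP and $k$ is a vertex lying on no 2-cycle of $Q$. The isomorphism $\Jac(Q,W)\simeq\End(T)$ determines the summand $T_i$ belonging to each vertex $i$.

\begin{theorem}\label{main1}
Suppose that $T$ is a basic tilting module of projective dimension at most one over a 3-CY algebra, and that $\Jac(Q,W)\simeq\End(T)$. Then $\Jac(\mu_k(Q,W))\simeq\End(\mu_k(T))$.
\end{theorem}

\begin{theorem}\label{main2}
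Suppose that $T$ is a basic cluster-tilting object of a 2-CY triangulated category, and that $\Jac(Q,W)\simeq\End(T)$. If the vanishing condition or the glueing condition holds at $k$, then $\Jac(\mu_k(Q,W))\simeq\End(\mu_k(T))$.
\end{theorem}

Let $T$ be a basic cluster-tilting object of a 2-CY triangulated category $\C$. An isomorphism $\Jac(Q,W)\simeq\End_{\C}(T)$ is \emph{liftable} if it is induced by a homomorphism $\widehat{K\widetilde Q}\to\End_{\E}(\widetilde T)$ as in section \ref{sec2}, called a \emph{lift}, such that the following hold.
\begin{itemize}
\item $\E$ is a Frobenius category with stable category $\C$.
\item $(\widetilde Q,\widetilde W,F)$ has restriction $(Q,W)$.
\item $\widetilde T=\bigoplus_{i\in\widetilde Q_0}T_i$ is basic, $\bigoplus_{i\in F}T_i$ is a progenerator of $\E$, and $\bigoplus_{i\notin F}T_i$ is $T$ in $\C$.
\item $C_i$ is weak 2-almost split in $\add\widetilde T$ for all $i\notin F$.
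\end{itemize}

\begin{theorem}\label{main3}
If there is a liftable isomorphism $\Jac(Q,W)\simeq\End_{\C}(T)$, then there is a liftable isomorphism $\Jac(\mu_k(Q,W))\simeq\End_{\C}(\mu_k(T))$.
\end{theorem}

\subsection{Proof of main results}
All three theorems come from the following one.

\begin{theorem}\label{key}
Let $T$ have a presentation of type $(Q,W,F)$, let $k$ be mutable, and put $(Q',W')=\widetilde\mu_k(Q,W)$. If $C_k$ is exchangeable, then $T'=\mu_k(T)$ has a presentation of type $(Q',W',F)$.
\end{theorem}

\begin{proof}
Let $\phi$ be the presentation and $I$ its kernel. Put $e=1-e_k$ and $B=e\KQ e$. Replacing $ab$ by $[ab]$, we regard $B$ as a closed subalgebra of $e\widehat{KQ'}e$. The matrices $\gamma=\gamma_k$ and $\alpha\beta=\alpha_k\beta_k$ have entries in $B$. Form the row $\alpha^*=(a^*)_a$ and the column $\beta^*=(b^*)_b$. The cyclic derivatives of $W'$ are the $\partial_cW$ for the arrows $c$ of $Q$ not incident with $k$, together with the entries of
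\begin{equation}\label{new}
\gamma+\beta^*\alpha^*,\qquad(\alpha\beta)\beta^*,\qquad\alpha^*(\alpha\beta).
\end{equation}
These three matrices belong to the arrows $[ab]$, $a^*$ and $b^*$ respectively.

Define $\phi'\colon\widehat{KQ'}\to\End(T')$ to be $\phi$ on $B$, with $\alpha^*\mapsto g$ and $\beta^*\mapsto-h$. Its image contains $\End(\Tb)$. Since $C^*$ is weak 2-almost split, radical morphisms $T'\to T_k^*$ factor through $h$ and radical morphisms $T_k^*\to T'$ factor through $g$. Hence $\phi'$ is surjective.

Let $I'=\Ker\phi'$, so that $I'\cap B=eIe$. Let $L$ be the closed ideal generated by $e_FI'e_F$ and the derivatives of $W'$ for the unfrozen arrows. Since $\gamma=hg$ and $C^*$ is a complex, $\phi'$ annihilates the matrices \eqref{new}. It follows that $L\subset I'$. It also follows that all entries of \eqref{new} lie in $L$, because those belonging to frozen arrows lie in $e_FI'e_F$. We have to show that $I'\subset L$.

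(i) \emph{It suffices to show $eI'e\subset L$.} Up to the sign of $h$, the sequence which $\phi'$ and $W'$ associate with the vertex $k$ is $C^*$. We apply Proposition \ref{relations} with all vertices except $k$ frozen. It says that $I'$ is generated by $eI'e$ and the entries of the last two matrices in \eqref{new}.

(ii) \emph{It suffices to show $eIe\subset L$.} A path in $Q'$ with both ends different from $k$ is a product of elements of $B$ and entries of $\beta^*\alpha^*$. Since $\beta^*\alpha^*\equiv-\gamma$ modulo $L$, it lies in the closed subspace $B+L$. So $eI'e\subset B+L$, and therefore $eI'e\subset(I'\cap B)+L=eIe+L$.

(iii) \emph{We have $eIe\subset L$.} By \eqref{deriv}, the ideal $I$ is generated by $e_FIe_F$, the $\partial_cW$ with $c$ unfrozen and not incident with $k$, and the entries of $\beta\gamma$ and $\gamma\alpha$. A path from another vertex to $k$ ends with an entry of $\alpha$, and a path from $k$ to another vertex starts with an entry of $\beta$. So as a closed ideal of $B$, the ideal $eIe$ is generated by $e_FIe_F$, the same $\partial_cW$, and the entries of $(\alpha\beta)\gamma$ and $\gamma(\alpha\beta)$. The first two kinds of generators lie in $L$ by definition. For the others, \eqref{new} gives
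\[(\alpha\beta)\gamma\equiv-(\alpha\beta)\beta^*\alpha^*\equiv0
\quad\text{and}\quad
\gamma(\alpha\beta)\equiv-\beta^*\alpha^*(\alpha\beta)\equiv0\pmod L.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Take $F=\emptyset$. The sequence $C_k$ is exchangeable by Proposition \ref{3cy} in the first case, and by Propositions \ref{2cy} and \ref{glue} in the second. Theorem \ref{key} gives $\End(\mu_k(T))\simeq\Jac(\widetilde\mu_k(Q,W))\simeq\Jac(\mu_k(Q,W))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We first compare lifts with presentations. For a lift, \eqref{weak} shows that the arrows span $J/J^2$ except possibly between frozen vertices, where $J=J(\widetilde T,\widetilde T)$. By adding finitely many frozen arrows, which do not occur in $\widetilde W$, we make it surjective. It is then a presentation by Proposition \ref{relations}. Conversely, the same proposition shows that a presentation of such an object $\widetilde T$ is a lift. Indeed, $\End_{\C}(T)$ is the quotient of $\End_{\E}(\widetilde T)$ by the ideal generated by $e_F$, which is closed as it has finite codimension. So the presentation induces an isomorphism from the Jacobian algebra of the restriction to $\End_{\C}(T)$.

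Now take a presentation of the cluster-tilting object $\widetilde T$ of type $(\widetilde Q,\widetilde W,F)$, with restriction $(Q,W)$. Any 2-cycle through $k$ in $\widetilde W$ passes through a frozen vertex. We remove these terms by Lemma \ref{reduce}(b), which leaves the restriction unchanged. Then $k$ is mutable, and $C_k$ is exchangeable by Propositions \ref{2cy} and \ref{glue}. Theorem \ref{key} gives a presentation of $\mu_k(\widetilde T)$ whose type restricts to $\widetilde\mu_k(Q,W)$.

Finally we use Lemma \ref{reduce}(b) to remove the 2-cycle terms between unfrozen vertices. Each step changes the restriction by a right-equivalence and the deletion of a summand $xy$, so we arrive at a reduced part of $\widetilde\mu_k(Q,W)$. Any other choice of reduced part is reached by Lemma \ref{reduce}(a), extending a right-equivalence by the identity on the arrows which meet $F$.
\end{proof}

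\noindent{\bf Remark }
The frozen arrows added in the last proof occur in none of the potentials, and can be deleted again at the end. Then a new loop arises only from a 2-cycle through $k$ and a frozen vertex $i$. If a quiver without loops is preferred to a basic progenerator, such a loop can be replaced by a path of length two through a second copy of $T_i$, with the second arrow sent to the identity. This does not change the sequences at the unfrozen vertices.

\end{document}
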